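\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\z}{\mathbf z}
\newcommand{\W}{\mathbf W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\numberwithin{equation}{section}

\title{The optimal rate of exponential decay of eigenfunctions of multiparticle Brown--Ravenhall operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

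\begin{document}
\maketitle

\begin{abstract}
We prove that an $N$--electron Brown--Ravenhall eigenfunction with ionization energy $\delta>0$ decays exponentially with every rate below $\sqrt{m^2-(m-\delta)_+^2}$, where $m$ is the electron mass. This holds for all nuclear charges up to the critical one and for any strength of the Coulomb repulsion, and it extends to particles of different masses and to symmetry reductions. For neutral atoms and positive ions with subcritical nuclear charge, all but finitely many bound states below the ionization threshold have exactly this rate. In particular, we prove the square root law conjectured by Morozov. This law holds also for charges of different signs.
\end{abstract}

\section{Introduction}

The Brown--Ravenhall operator \cite{BR} describes relativistic electrons by confining each of them to the positive spectral subspace of the free Dirac operator. It is semibounded for nuclear charges up to $124$ \cite{EPS,BE}, and its essential spectrum is a half--line starting at the ionization threshold \cite{MV,M08}. Neutral atoms and positive ions have infinitely many eigenvalues below this threshold \cite{MV}.

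Morozov \cite{M09} proved that the corresponding eigenfunctions decay exponentially. For an eigenvalue at distance $\delta$ from the threshold his rate is $\min\{1/(2\sqrt N),S\delta\}$ with an unspecified constant $S$, and he conjectured that the true rate is of order $\sqrt\delta$. In this article we prove the conjecture and find the optimal rate. For $N$ electrons of mass $m$ and $\delta\leqslant m$ it equals $\sqrt{\delta(2m-\delta)}$, whatever the value of $N$.

For Schr\"odinger operators the optimal isotropic bound goes back to O'Connor \cite{OC} and Combes and Thomas \cite{CT}, and the anisotropic theory to Agmon \cite{Ag}. Froese and Herbst \cite{FH} showed that the exact rate of an eigenfunction is always determined by some threshold. For fermions it is hard to decide which threshold occurs; see the recent work of Goto \cite{Go}.

In the relativistic setting, Chandrasekhar operators are treated in \cite{CMS} and, for many particles with permutation symmetry, in \cite{BHHV}. For the one--particle Brown--Ravenhall operator exponential decay was first shown by Bach and Matte \cite{BM}. Matte and Stockmeyer \cite{MS1} obtained every rate below $\sqrt{m^2-\lambda_+^2}$, where $\lambda$ is the eigenvalue, up to the critical coupling and also in magnetic fields. Thus the case $N=1$ of our upper bound is theirs. In \cite{MS2} they proved decay with some positive rate for many--electron operators with other projections. For $N\geqslant2$ we know of no Brown--Ravenhall bound better than that of \cite{M09}.

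The obstacle for $N\geqslant 2$ is that exponential weights do not commute with the projections. After conjugation with a weight the projections are no longer orthogonal, so the projected repulsion need not be positive. Estimating the error in norm loses the optimal constant. Our main step, Lemma~\ref{metric}, shows that the conjugated Coulomb repulsion has nonnegative real part with respect to another inner product, in which the conjugated projections are orthogonal again. This works when each of the two particles carries an imaginary momentum of at most $m/\sqrt2$. For the weight $e^{a|X|}$ with $a<m$, two particles which are close to each other satisfy exactly this restriction. The lemma is a matrix relative of Lieb's inequality $|p||x|+|x||p|\geqslant0$ \cite{Li,CS}. We also use the analytic families of \cite{CT}, the boundedness of commutators with the projections as in \cite{MV,M09}, and the weights and the commutator method of \cite{FH}.

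The results are stated in Section~\ref{model}, and Section~\ref{properties} collects the properties of the model which we need. The optimal upper bounds are proved in Section~\ref{upper}, with the proofs of three lemmata deferred to Sections~\ref{weighted}--\ref{local proof}. Section~\ref{exact proof} shows that the rate is attained, and Section~\ref{signs proof} deals with charges of arbitrary signs. The Appendix contains a Carleman estimate.

\section{The model and the main results}\label{model}

Consider particles with masses $m_n>0$, charges $e_n$ and positions $x_n\in\R^3$, where $n\in I:=\{1,\dots,N\}$. Write $X=(x_1,\dots,x_N)$ and $p_n=-i\nabla_n$. Let $D_n=\boldsymbol\alpha\cdot p_n+\beta m_n$ be the free Dirac operator in the standard representation, $\Lambda_n$ the projector onto its positive spectral subspace, and $\Lambda=\prod_n\Lambda_n$. In $\fH:=\Lambda L_2(\R^{3N},\C^{4^N})$ we consider
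\begin{equation}\label{H}
\cH=\Lambda\bigg(\sum_{n}\Big(D_n+\sum_k\frac{e_nz_k}{|x_n-r_k|}\Big)+\sum_{n<j}\frac{e_ne_j}{|x_n-x_j|}\bigg)\Lambda,
\end{equation}
where $z_k$ and $r_k$ are the charges and the distinct positions of finitely many nuclei. Except in Theorem~\ref{signs} we assume that
\begin{equation}\label{A}
e_ne_j\geqslant0,\qquad e_nz_k\geqslant-\gamma_c:=-2(2/\pi+\pi/2)^{-1}\qquad\text{for all }n,j,k.
\end{equation}
Then \eqref{H} is bounded below on $\fH\cap H^1$ \cite{EPS,BE}, and $\cH$ denotes the Friedrichs extension. If all $e_nz_k>-\gamma_c$, the system is called \emph{subcritical}. In that case the form domain is $\fH\cap H^{1/2}$.

Let $\Gamma$ be the group of rotation--reflection symmetries of the system and $\Pi$ the group of permutations of identical particles. Fix irreducible representations $T$ of $\Gamma$ and $E$ of $\Pi$ whose joint isotypic subspace $\fH^{T,E}$ is nonzero. Let $\cH^{T,E}$ be the restriction of $\cH$ to it. The reduction with respect to $\Gamma$ may also be omitted.

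For $\varnothing\neq Z\subset I$ let $\cH_{I\setminus Z}$ be the operator of the system without the particles in $Z$, with $\cH_\varnothing:=0$ in $\C$. Let $\fK_Z$ be the smallest sum of isotypic subspaces of this smaller system such that $\fH^{T,E}\subset\fK_Z\otimes\bigotimes_{n\in Z}\Lambda_nL_2$. The thresholds are
\[
\varkappa(Z):=\inf\Spec\big(\cH_{I\setminus Z}|_{\fK_Z}\big)+\sum_{n\in Z}m_n,\qquad
\varkappa_n:=\min_{Z\ni n}\varkappa(Z),\qquad\varkappa:=\min_n\varkappa_n.
\]
For subcritical systems, Theorem~6 of \cite{M08} states that the essential spectrum of $\cH^{T,E}$ is $[\varkappa,\infty)$. (The lowest energy of the departing cluster in that theorem equals $\sum_{n\in Z}m_n$, because the repulsion is nonnegative and disappears under dilations.) We only use the inequality
\begin{equation}\label{HVZ}
\inf\Spec_{\rm ess}\cH^{T,E}\leqslant\varkappa.
\end{equation}
It passes to the direct sum over all $T$. It also holds at the critical coupling: multiplying the attractive $z_k$ by $1-\varepsilon$ increases the operator, and the new thresholds converge to the old ones as $\varepsilon\to0$.

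For $\delta\in(0,\infty]$ put
\[
\omega_m(\delta):=\sqrt{m^2-(m-\delta)_+^2}=\begin{cases}\sqrt{\delta(2m-\delta)},&\delta\leqslant m,\\ m,&\delta\geqslant m.\end{cases}
\]
Our main result applies, by \eqref{HVZ}, to every eigenvalue below the essential spectrum.

\begin{theorem}\label{main}
Assume \eqref{A}, and let $\cH^{T,E}\phi=\lambda\phi$ with $\lambda<\varkappa$. Then
\[
\int_{\R^{3N}}e^{2a|X|}|\phi(X)|^2dX<\infty\qquad\text{for all}\quad a<a_*(\lambda):=\min_n\omega_{m_n}(\varkappa_n-\lambda).
\]
\end{theorem}

This is a special case of an anisotropic estimate. Let $F_0\in C^1(\R^{3N}\setminus\{0\})$ be positive and homogeneous of degree one. We call $F_0$ \emph{admissible} if for every $X\neq0$ the vectors $\xi_n:=\nabla_nF_0(X)$ satisfy $|\xi_n|<m_n$ and, with $\nu_n:=\sqrt{m_n^2-|\xi_n|^2}$,
\begin{itemize}
\item[(i)] $\xi_n=0$ whenever $x_n=0$;
\item[(ii)] $\sum_n(m_n-\nu_n)<\varkappa(Z)-\lambda$ for every $Z\supset\{n:x_n\neq0\}$;
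\item[(iii)] $|\xi_n|/\nu_n+|\xi_j|/\nu_j<2$ whenever $x_n=x_j$, $n\neq j$.
\end{itemize}

\begin{theorem}\label{aniso}
Under the hypotheses of Theorem~\ref{main}, $e^{F_0}\phi\in L_2$ for every admissible $F_0$.
\end{theorem}

For example, $F_0=(a^2|x_n|^2+\varepsilon^2|X|^2)^{1/2}$ with small $\varepsilon$ gives $e^{a|x_n|}\phi\in L_2$ for all $a<\min\{\omega_{m_n}(\varkappa_n-\lambda),2m_n/\sqrt5\}$. So the localization of a muon in an exotic atom is not limited by the electron mass.

To discuss optimality, take identical particles of mass $m$, write $\omega=\omega_m$, and let $\cH_k$ be the $k$--particle operator on antisymmetric functions. Put $\cE_k:=\inf\Spec\cH_k$ and $\Sigma:=\inf\Spec_{\rm ess}\cH_{N-1}$, with $\Sigma=\infty$ if $N=1$. Applying \eqref{HVZ} to $N-1$ particles, we get
\begin{equation}\label{two}
\varkappa(Z)\geqslant\Sigma+m\quad\text{for }|Z|\geqslant2,\qquad\varkappa=\cE_{N-1}+m.
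\end{equation}
Let $a(\phi)$ be the supremum of all $a<m$ with $e^{a|X|}\phi\in L_2$. Define $a_1(\phi)$ in the same way with $|x_1|$ in place of $|X|$; it describes the decay of the one--particle density.

\begin{theorem}\label{exact}
Assume \eqref{A}, let the system be subcritical, and let $\cH_N\phi=\lambda\phi$ with $\phi\neq0$ and $\lambda<\varkappa$.
\begin{itemize}
\item[(a)] Either $a(\phi)\geqslant\omega(\Sigma+m-\lambda)$, or $a(\phi)=a_1(\phi)=\omega(\tau+m-\lambda)$ for some eigenvalue $\tau<\Sigma$ of $\cH_{N-1}$.
\item[(b)] If $\cE_{N-1}<\Sigma$, there exists $\lambda_0<\varkappa$ such that every eigenfunction with $\lambda\in(\lambda_0,\varkappa)$ satisfies
\[
a(\phi)=a_1(\phi)=a_*(\lambda)=\sqrt{(\varkappa-\lambda)(2m-\varkappa+\lambda)}.
\]
\end{itemize}
\end{theorem}

For a subcritical neutral atom or positive ion it is proved in \cite{MV} that there are infinitely many discrete eigenvalues, accumulating at $\varkappa$. The same result for $N-1$ electrons gives $\cE_{N-1}<\Sigma$. Hence for every such atom or ion the rate in Theorem~\ref{main} is exact for all but finitely many of these eigenvalues.

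Finally, the square root law does not depend on the signs of the charges.

\begin{theorem}\label{signs}
Instead of \eqref{A}, assume only that \eqref{H} is bounded below on $\fH\cap H^1$. There exists $c>0$ with the following property. If $\cH^{T,E}\phi=\lambda\phi$ and $\delta:=\inf\Spec_{\rm ess}\cH^{T,E}-\lambda>0$, then $e^{a|X|}\phi\in L_2$ for $a=\min\{\frac14\min_nm_n,\,c\sqrt\delta\}$.
\end{theorem}

We do not decide whether condition (iii) can be dropped from Theorem~\ref{aniso}, nor whether the ground state can be among the exceptions in Theorem~\ref{exact}(b). The constant in Theorem~\ref{signs} is not claimed to be optimal.

\section{Some properties of the model}\label{properties}

In this section we do not use \eqref{A}, only the semiboundedness. We write $\langle x\rangle=(1+|x|^2)^{1/2}$. Constants $C$ may depend on the system and on parameters which have been fixed, such as $\rho$ below.

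For $\zeta\in\C^3$ with $|\Im\zeta|<m$ let
\[
h(\zeta):=\sqrt{\zeta\cdot\zeta+m^2},\qquad
W(\zeta):=\frac1{\sqrt{2h}\sqrt{h+m}}\begin{pmatrix}h+m\\ \boldsymbol\sigma\cdot\zeta\end{pmatrix},\qquad
W^\sharp(\zeta):=W(\bar\zeta)^*,
\]
where $\boldsymbol\sigma$ are the Pauli matrices. Since $\Re h^2=|\Re\zeta|^2+m^2-|\Im\zeta|^2>0$, these functions are holomorphic, and
\begin{gather}
\Re h\geqslant\big(|\Re\zeta|^2+m^2-|\Im\zeta|^2\big)^{1/2},\label{Reh}\\
W^\sharp W=1,\qquad WW^\sharp=\tfrac12(1+J),\qquad J:=(\boldsymbol\alpha\cdot\zeta+\beta m)/h.\label{WW}
\end{gather}
For $|\Im\zeta|\leqslant\rho m$ with $\rho<1$, differentiation gives
\begin{equation}\label{symbol}
|\nabla h|+|W|+\langle\Re\zeta\rangle|\nabla W|\leqslant C.
\end{equation}
An index $n$ will mean that $m=m_n$.

The Foldy--Wouthuysen map $\W:=\bigotimes_nW_n(p_n)$ is unitary from $L_2(\R^{3N},\C^{2^N})$ onto $\fH$. It intertwines the natural actions of $\Gamma$ and $\Pi$. We put $H:=\W^*\cH\W$, define $H_{I\setminus Z}$ similarly, and keep the notation $\fH^{T,E}$, $\fK_Z$ for the transformed subspaces.

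Let $\z$ run over the differences $x_n-r_k$ and $x_n-x_j$, $n<j$, and let $c_\z$ be the coefficient of $|\z|^{-1}$ in \eqref{H}. For $\zeta$ in the tube
\[
\cT_\rho:=\{\zeta\in\C^{3N}:|\Im\zeta_n|<\rho m_n\text{ for all }n\},\qquad\rho<1,
\]
let $W_\z(\zeta)$ be the tensor product of $W_l(p_l+\zeta_l)$ over the one or two particles $l$ which enter $\z$. Define $W_\z^\sharp(\zeta)$ likewise. On $H^1(\R^{3N})$ set
\[
\dot H(\zeta):=\sum_nh_n(p_n+\zeta_n)+\sum_\z c_\z W_\z^\sharp(\zeta)|\z|^{-1}W_\z(\zeta).
\]
Then $H$ is the Friedrichs extension of $\dot H(0)$.

\begin{property}\label{Hardy}
Uniformly in $\zeta\in\cT_\rho$,
\[
\big\||\z|^{-1}\nabla_\zeta W_\z(\zeta)\big\|\leqslant C,\qquad\big\||\z|^{-1}W_\z(\zeta)\psi\big\|\leqslant C\big\||\z|^{-1}\psi\big\|.
\]
\end{property}

\begin{proof}
Hardy's inequality gives $\||\z|^{-1}u\|\leqslant2\||p_l+k|u\|$ for all $k\in\R^3$ and each particle $l$ entering $\z$. With \eqref{symbol} this proves the first bound. For the second, write $\psi=\sum_i\z^i\psi_i$ with $\psi_i=\z^i|\z|^{-2}\psi$, and commute the component $\z^i$ through $W_\z$. The commutator is a linear combination of components of $\nabla_\zeta W_\z$, so the first bound applies.
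\end{proof}

By Property~\ref{Hardy} and \eqref{symbol}, $\nabla_\zeta\dot H(\zeta)$ is uniformly bounded. Hence $B(\zeta):=\dot H(\zeta)-\dot H(0)$ extends to a holomorphic family of bounded operators with
\begin{equation}\label{Lip}
\|B(\zeta)-B(\zeta')\|\leqslant C|\zeta-\zeta'|,\qquad\zeta,\zeta'\in\cT_\rho.
\end{equation}
We define $H(\zeta):=H+B(\zeta)$ on $\Dom H$. For $\chi\in C_0^\infty(\R^{3N})$ we write $\chi=\int\hat\chi(K)e^{iK\cdot X}dK$ and $|\chi|_*:=\int|K||\hat\chi(K)|dK$.

\begin{property}\label{comm}
Multiplication by $\chi\in C_0^\infty$ is bounded on $\Dom H$ and on the form domain of $H$. The commutator $[H(\zeta),\chi]$ extends to a holomorphic family of bounded operators on $\cT_\rho$ with norm at most $C|\chi|_*$. For $\psi\in\Dom H$ and real $\xi$ with $i\xi\in\cT_\rho$,
\begin{equation}\label{conj}
H(i\xi)e^{\xi\cdot X}\chi\psi=e^{\xi\cdot X}H\chi\psi.
\end{equation}
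\end{property}

\begin{proof}
Friedrichs extensions respect unitary equivalence and bounded perturbations. Therefore $e^{-iK\cdot X}H(\zeta)e^{iK\cdot X}=H(\zeta+K)$ for real $K$. Integrating against $\hat\chi$, we see that $\chi$ is bounded on $\Dom H$, hence on the form domain by interpolation, and that
\[
[H(\zeta),\chi]=\int\hat\chi(K)e^{iK\cdot X}\big(B(\zeta+K)-B(\zeta)\big)dK.
\]
Now apply \eqref{Lip}. Finally, for $\eta\in C_0^\infty$ the identity $\eta H(\zeta)e^{-i\zeta\cdot X}\chi\psi=\eta e^{-i\zeta\cdot X}H\chi\psi$ holds for real $\zeta$, and both sides are holomorphic. This gives \eqref{conj}.
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{aniso}}\label{upper}

By Lemma~\ref{Schur} below, $\W$ and $\W^*$ are bounded with respect to all the weights we use. So from now on $\phi$ denotes the corresponding eigenfunction of $H$. Put $d(X):=\sum_nm_n|x_n|$, and let $d(X,\Omega):=\inf_{X'\in\Omega}d(X-X')$.

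\begin{lemma}\label{weighted comm}
Let $\rho<1$ and $\epsilon=(1-\rho)/4$. Let $\chi\in C_0^\infty$. Suppose that $F_1,F_2$ satisfy $|F_i(X)-F_i(X')|\leqslant\rho\,d(X-X')$, and that $|F_1-F_2|\leqslant1$ on $\supp\chi$. Then
\[
\big\|e^{F_1}[H,\chi]u\big\|\leqslant C|\chi|_*\big\|e^{F_2-\epsilon d(\cdot,\supp\chi)}u\big\|,\qquad u\in L_2.
\]
\end{lemma}

Lemma~\ref{weighted comm} is proved in Section~\ref{weighted}. The next lemma is the key to the optimal constant; its proof is given in Section~\ref{metric proof}.

\begin{lemma}\label{metric}
Let $\xi\in\R^{3N}$ with $i\xi\in\cT_\rho$, and $\nu_n=\sqrt{m_n^2-|\xi_n|^2}$. There are Fourier multipliers $G_n=G_n(p_n)$ with values in the hermitian $2\times2$ matrices such that, uniformly in $\xi$,
\begin{equation}\label{G bounds}
C^{-1}\leqslant G_n\leqslant C,\qquad|G_n(p_n)-1|\leqslant C\langle p_n\rangle^{-1},
\end{equation}
and which have the following property. If $\z=x_n-x_j$ and $|\xi_n|/\nu_n+|\xi_j|/\nu_j\leqslant2$, then
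\[
\Re\big\langle G_nG_j\psi,W_\z^\sharp(i\xi)|\z|^{-1}W_\z(i\xi)\psi\big\rangle\geqslant0\qquad\text{for all }\psi\in H^1.
\]
\end{lemma}

Fix a radial $\chi_0\in C_0^\infty(\R^3,[0,1])$ which equals $1$ for $|x|\leqslant1$ and $0$ for $|x|\geqslant2$. Let $L\geqslant1$. A \emph{cell} is a pair $(\ell,Y)$ with $\ell\in\{L,10L,\dots,10^NL\}$ and $Y\in(\ell\mathbb Z)^{3N}$, such that for each $n$ either $y_n=0$ or $|y_n|\geqslant9\ell$. To a cell we attach
\[
Z:=\{n:y_n\neq0\},\qquad\chi(X):=\prod_n\chi_0\big((x_n-y_n)/\ell\big).
\]
By scaling, $|\chi|_*\leqslant C/L$.

Every $X$ satisfies $\chi(X)=1$ for some cell. Indeed, one of the $N+1$ intervals $(\ell,10\ell]$ contains none of the numbers $|x_n|$. For this $\ell$ take $y_n=0$ if $|x_n|\leqslant\ell$, and let $y_n$ be a lattice point nearest to $x_n$ otherwise.

\begin{lemma}\label{local}
Let $F_0$ be admissible. There exist $C$ and $L_0$, and for each $L\geqslant L_0$ a number $R$, such that the following holds. For every cell with $|Y|\geqslant R$, every $\xi=s\nabla F_0(Y)$ with $0\leqslant s\leqslant1$, and every $\phi\in\Dom H\cap\fH^{T,E}$, the function $\psi=\chi e^{\xi\cdot X}\phi$ satisfies
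\[
\|\psi\|\leqslant C\big\|(H(i\xi)-\lambda)\psi\big\|.
\]
\end{lemma}

Lemma~\ref{local} is proved in Section~\ref{local proof}. These lemmata yield an a priori estimate.

\begin{proposition}\label{apriori}
Let $F_0$ be admissible and $F=f(F_0)$, where $f\in C^2[0,\infty)$, $f(0)=0$, $0\leqslant f'\leqslant1$ and $r|f''(r)|\leqslant1$. If $e^F\phi\in L_2$, then $\|e^F\phi\|\leqslant C\|\phi\|$ with $C$ independent of $f$.
\end{proposition}

\begin{proof}
For a cell with $|Y|\geqslant R$ put $\xi=\nabla F(Y)$ and $F_Y(X)=F(Y)+\xi\cdot(X-Y)$. Both $F$ and $F_Y$ satisfy the Lipschitz condition of Lemma~\ref{weighted comm} with $\rho=\max_{n,X}|\nabla_nF_0(X)|/m_n<1$. The function $\nabla F_0$ is continuous and homogeneous of degree zero, and the gradient of $f'(F_0)$ is bounded by $C/|X|$. So we can enlarge $R$, independently of $f$, to achieve $|F-F_Y|\leqslant1$ on $\supp\chi$.

By \eqref{conj}, $\psi=\chi e^{F_Y}\phi$ satisfies $(H(i\xi)-\lambda)\psi=e^{F_Y}[H,\chi]\phi$. Lemmata~\ref{local} and \ref{weighted comm} give
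\begin{equation}\label{cell}
\|\chi e^F\phi\|\leqslant\frac CL\big\|e^{F-\epsilon d(\cdot,\supp\chi)}\phi\big\|
\end{equation}
with $C$ independent of $L$. The sum of $e^{-2\epsilon d(X,\supp\chi)}$ over all cells is bounded uniformly in $X$ and $L$. Moreover, the cells with $|Y|\geqslant R$ cover the exterior of a ball, and $F\leqslant F_0$. Squaring \eqref{cell} and summing, we obtain
\[
\|e^F\phi\|^2\leqslant CL^{-2}\|e^F\phi\|^2+C(L)\|\phi\|^2.
\]
It remains to choose $L$ large.
\end{proof}

Theorem~\ref{aniso} follows by taking the bounded functions $f(r)=r/(1+r/t)$ and letting $t\to\infty$.

For Theorem~\ref{main} we check that $F_0=a|X|$ is admissible if $0<a<a_*(\lambda)$. Here $\xi_n=ax_n/|X|$, so $|\xi_n|\leqslant a<m_n$ and (i) holds. The function $\sum_{n\in Z}(m_n-\sqrt{m_n^2-t_n})$ is convex on the simplex $t_n\geqslant0$, $\sum_{n\in Z}t_n=a^2$, and attains its maximum at a vertex. For $n\in Z$ we have
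\[
m_n-\sqrt{m_n^2-a^2}<\varkappa_n-\lambda\leqslant\varkappa(Z)-\lambda,
\]
which proves (ii). If $x_n=x_j$, then $|\xi_n|=|\xi_j|\leqslant a/\sqrt2$. Hence $|\xi_n|<\nu_n$ and $|\xi_j|<\nu_j$, and (iii) holds. Theorem~\ref{main} is proved.

\section{Boundedness of operators in weighted spaces}\label{weighted}

We call a bounded operator $A$ \emph{$\rho$--analytic with bound $M$} if $K\mapsto e^{-iK\cdot X}Ae^{iK\cdot X}$ extends to a holomorphic function $A(\zeta)$ on $\cT_\rho$ with $\|A(\zeta)\|\leqslant M$. Examples are Fourier multipliers whose symbols are bounded and holomorphic in $\cT_\rho$. By Property~\ref{comm}, $[H,\chi]$ is $\rho$--analytic with bound $C|\chi|_*$ for every $\rho<1$. Below, $Q$ and $Q'$ are closed unit cubes centred at $Y,Y'\in\mathbb Z^{3N}$.

\begin{lemma}\label{Schur}
If $A$ is $\rho$--analytic with bound $M$, then
\begin{equation}\label{blocks}
\|1_QA1_{Q'}\|\leqslant CMe^{-\rho d(Y-Y')}.
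\end{equation}
If $F(X)-F(X')\leqslant\rho'd(X-X')+c$ with $\rho'<\rho$, then $\|e^FAu\|\leqslant CM\|e^Fu\|$, where $C$ depends on $F$ only through $\rho'$ and $c$.
\end{lemma}

\begin{proof}
By analytic continuation, $1_QA(i\xi)1_{Q'}=1_Qe^{\xi\cdot X}Ae^{-\xi\cdot X}1_{Q'}$. Thus $\|1_QA1_{Q'}\|\leqslant CMe^{-\xi\cdot(Y-Y')}$, and optimizing in $\xi$ gives \eqref{blocks}. The second claim follows from Schur's test for the matrix with entries $\|1_Qe^FAe^{-F}1_{Q'}\|$.
\end{proof}

If $\chi\in C_0^\infty+\C$ vanishes near $Q\cup Q'$, then
\begin{equation}\label{locality}
1_Q[H,\chi]1_{Q'}=0.
\end{equation}
To see this, choose $\eta\in C_0^\infty$ with $\eta=1$ on $Q'$ and $\chi\eta=0$. Then $1_Q[H,\chi]\eta$ vanishes on the dense set $\Dom H$.

\begin{proof}[Proof of Lemma~\ref{weighted comm}]
By \eqref{locality} we need only consider pairs of cubes one of which meets $\supp\chi$. For $X\in Q$ and $X'\in Q'$ we then have
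\[
F_1(X)-F_2(X')+\epsilon d(X',\supp\chi)\leqslant(\rho+\epsilon)d(Y-Y')+C.
\]
Apply \eqref{blocks} with $\rho+2\epsilon<1$ in place of $\rho$. The blocks of $e^{F_1}[H,\chi]e^{-F_2+\epsilon d(\cdot,\supp\chi)}$ have norms at most $C|\chi|_*e^{-\epsilon d(Y-Y')}$, and Schur's test completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{metric}}\label{metric proof}

We first consider one particle and drop its index. All symbols are evaluated at $p+i\xi$ with $p\in\R^3$. With $J$ from \eqref{WW}, define
\[
\cG:=(J^*J)^{1/2},\qquad G:=W^*\cG W.
\]
Since $J^2=1$, we have $JJ^*=(J^*J)^{-1}$, and so $(J^*J)J=J(J^*J)^{-1}$. Therefore $\cG J=J\cG^{-1}$ and $J^*\cG J=\cG$, that is, $\cG J=J^*\cG$. Using \eqref{WW} and $JW=W$, we obtain
\begin{equation}\label{intertwine}
GW^\sharp=\tfrac12W^*\cG(1+J)=\tfrac12W^*(1+J^*)\cG=W^*\cG.
\end{equation}

Let us compute $\cG$. Write $\xi=s\mathbf n$ with $s\geqslant0$ and $|\mathbf n|=1$, and $p=t\mathbf n+p_\perp$ with $p_\perp\perp\mathbf n$. Put
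\[
r:=\sqrt{|p_\perp|^2+m^2},\qquad\gamma:=(\boldsymbol\alpha\cdot p_\perp+\beta m)/r,\qquad\Theta:=i\gamma\,\boldsymbol\alpha\cdot\mathbf n,\qquad d_\pm:=|t+i(r\pm s)|.
\]
The hermitian matrices $\gamma$ and $\boldsymbol\alpha\cdot\mathbf n$ anticommute and square to $1$. Hence $\Theta^*=\Theta$ and $\Theta^2=1$. From $hJ=(t+is)\boldsymbol\alpha\cdot\mathbf n+r\gamma$ and $h^2=(t+is)^2+r^2$ we get
\[
|h|^2J^*J=t^2+r^2+s^2+2rs\Theta,\qquad|h|^2=d_+d_-.
\]
The first matrix equals $d_\pm^2$ on the eigenspace $\Theta=\pm1$. Thus
\[
\cG=e^{\theta\Theta},\qquad\theta=\tfrac12\log(d_+/d_-).
\]
The function $2\theta$ is the real part of $\log\frac{w+is}{w-is}$ at $w=t+ir$. The gradients $\nabla_pt$ and $\nabla_pr$ are orthogonal and of length at most $1$. Consequently
\begin{equation}\label{theta}
|\nabla_p\theta|\leqslant\frac s{|h|^2},\qquad
\sinh\theta=\frac{d_+-d_-}{2|h|}=\frac{2rs}{|h|(d_++d_-)}\leqslant\frac{rs}{|h|^2}.
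\end{equation}
In particular $0\leqslant\theta\leqslant C\langle p\rangle^{-1}$. Together with \eqref{symbol} and $W^\sharp W=1$, this gives \eqref{G bounds}.

Let $M_i:=\frac12\cG^{-1/2}(\partial_i\cG)\cG^{-1/2}$, where $\partial_i=\partial/\partial p^i$. As $\partial_i\Theta$ anticommutes with $\Theta$, we have $2M_i=(\partial_i\theta)\Theta+\sinh\theta\,\partial_i\Theta$. Moreover, $\sum_i(\partial_i\Theta)^2=(2-|p_\perp|^2/r^2)/r^2\leqslant2/r^2$. By \eqref{theta} and \eqref{Reh},
\begin{equation}\label{M}
\sum_{i=1}^3M_i^2\leqslant\frac{3s^2}{4|h|^4}\leqslant b(p)^2,\qquad b(p):=\frac{\sqrt3\,s}{2(|p|^2+\nu^2)}.
\end{equation}
The positive function $(|p|^2+\nu^2)^{-1/2}$ solves $-\Delta u=3\nu^2(|p|^2+\nu^2)^{-2}u$ in $\R^3$. The ground state representation therefore yields
\begin{equation}\label{Sobolev}
\|bv\|\leqslant\frac s{2\nu}\|\nabla v\|,\qquad v\in H^1(\R^3).
\end{equation}

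Now take two particles $n,j$, and let $\cG:=\cG_n(p_n)\otimes\cG_j(p_j)$. We claim that
\begin{equation}\label{square}
\Re\langle\cG u,|\z|^2u\rangle\geqslant0\qquad\text{for all }u\in\Dom|\z|^2.
\end{equation}
Since $\cG$ is bounded, it suffices to consider Schwartz functions. Pass to momentum space, and fix $P=p_n+p_j$ and the momenta of the other particles. In the variable $q=p_n$ we have $|\z|^2=-\Delta_q$. With $\partial_i=\partial/\partial q^i$ put
\[
M_i:=\tfrac12\cG^{-1/2}(\partial_i\cG)\cG^{-1/2}=M_{n,i}(q)\otimes1-1\otimes M_{j,i}(P-q),
\]
and let $v:=\cG^{1/2}u$ and $w_i:=\cG^{1/2}\partial_iu+M_iv$. Pointwise,
\[
\Re\big(\partial_i(\cG u),\partial_iu\big)=|w_i|^2-|M_iv|^2,\qquad\partial_i|v|^2=2\Re(v,w_i).
\]
The second identity shows that $|\partial_i|v||\leqslant|w_i|$. By \eqref{M} and \eqref{Sobolev},
\begin{align*}
\Re\langle\cG u,-\Delta_qu\rangle&\geqslant\big\|\nabla|v|\big\|^2-\big\|\big(b_n(q)+b_j(P-q)\big)|v|\big\|^2\\
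&\geqslant\bigg(1-\Big(\frac{|\xi_n|}{2\nu_n}+\frac{|\xi_j|}{2\nu_j}\Big)^2\bigg)\big\|\nabla|v|\big\|^2\geqslant0.
\end{align*}
This proves \eqref{square}.

For $g\in L_2$ and $t>0$, apply \eqref{square} to $u=(|\z|^2+t^2)^{-1}g$. We get
\[
\Re\langle\cG g,(|\z|^2+t^2)^{-1}g\rangle=\Re\langle|\z|^2u,\cG u\rangle+t^2\langle\cG u,u\rangle\geqslant0.
\]
Since $|\z|^{-1}=\frac2\pi\int_0^\infty(|\z|^2+t^2)^{-1}dt$, it follows that $\Re\langle\cG g,|\z|^{-1}g\rangle\geqslant0$ for all $g\in H^1$. By \eqref{intertwine}, for $g=W_\z(i\xi)\psi$ this is the assertion of the lemma. \qed

\section{Proof of Lemma~\ref{local}}\label{local proof}

Let $G:=\prod_{n\in Z}G_n$. By (i), $\xi_n=0$ for $n\notin Z$. Hence $\chi e^{\xi\cdot X}$ depends on the variables $x_n$, $n\notin Z$, only through the symmetric and rotation invariant factor $\prod_{n\notin Z}\chi_0(x_n/\ell)$. It follows that $\psi\in\fK_Z\otimes L_2$.

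Suppose first that $\phi\in H^1\cap\fH^{T,E}$. We divide the terms of $\dot H(i\xi)$ into four groups.

\begin{enumerate}
\item The terms which involve only particles outside $Z$ add up to $H_{I\setminus Z}$. This operator commutes with $G$, so
\[
\langle G\psi,H_{I\setminus Z}\psi\rangle\geqslant\Big(\varkappa(Z)-\sum_{n\in Z}m_n\Big)\langle G\psi,\psi\rangle.
\]
\item For $n\in Z$, \eqref{Reh} gives $\Re\langle G\psi,h_n(p_n+i\xi_n)\psi\rangle\geqslant\nu_n\langle G\psi,\psi\rangle$.
\item Let $n,j\in Z$ with $|y_n-y_j|<5\ell$. For large $R$ the unit vector $Y/|Y|$ is close to the subspace $x_n=x_j$. By compactness, the inequality in (iii) holds for $\nabla F_0(Y)$, and hence for $\xi$. Apply Lemma~\ref{metric} to $\prod_{l\in Z\setminus\{n,j\}}G_l^{1/2}\psi$. Since $e_ne_j\geqslant0$, the interaction of $n$ and $j$ makes a nonnegative contribution to the real part.
\item For all remaining $\z$ we have $|\z|\geqslant\ell$ on $\supp\chi$, provided $L\geqslant\max_k|r_k|$. By Property~\ref{Hardy}, these terms contribute at most $CL^{-1}\|\psi\|^2$ in absolute value.
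\end{enumerate}

For each $Z$ the unit vectors with $x_n=0$ for all $n\notin Z$ form a compact set. So (ii) holds with a margin $\delta_0>0$ which is independent of the cell, of $L$ and of $s$. Adding the four contributions and using \eqref{G bounds}, we find for $L\geqslant L_0$ that
\begin{equation}\label{coercive}
\Re\langle G\psi,(\dot H(i\xi)-\lambda)\psi\rangle\geqslant\delta_0\langle G\psi,\psi\rangle-CL^{-1}\|\psi\|^2\geqslant C^{-1}\|\psi\|^2.
\end{equation}

To pass to $\phi\in\Dom H$, we check that each $G_n$ is bounded on the form domain of $H$. Let $u\in H^1$ and $v=(G_n-1)u$. By \eqref{G bounds} and Hardy's inequality, the terms of $\langle v,\dot H(0)v\rangle$ which involve particle $n$ are bounded by $C\|v\|\|\langle p_n\rangle v\|\leqslant C\|u\|^2$. The other terms form $H_{I\setminus\{n\}}$. This operator is bounded below, commutes with $G_n$, and satisfies $H_{I\setminus\{n\}}\leqslant H+C$ by \eqref{A}. Hence the form norm of $v$ is at most a constant times that of $u$.

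Now approximate $\phi\in\Dom H\cap\fH^{T,E}$ in the form norm by elements of $H^1\cap\fH^{T,E}$. By Property~\ref{comm} and the boundedness of $B(i\xi)$, inequality \eqref{coercive} passes to the limit, with $H(i\xi)$ in place of $\dot H(i\xi)$. The Schwarz inequality proves the lemma. \qed

\section{Proof of Theorem~\ref{exact}}\label{exact proof}

Fix $\Sigma'\in(\cE_{N-1},\Sigma)$ and $0<a<\omega(\Sigma'+m-\lambda)$. (If $\cE_{N-1}=\Sigma$, part (a) is Theorem~\ref{main}, and there is nothing to prove.) Let $\tau_i$ be the finitely many eigenvalues of $\cH_{N-1}$ below $\Sigma'$, and $\Phi_i$ orthonormal eigenfunctions in the representation of Section~\ref{properties}. Write $\langle\cdot,\cdot\rangle'$ for the inner product in the variables $X'=(x_2,\dots,x_N)$ and their spins. Put
\[
u_i(x):=\langle\Phi_i,\phi(x,\cdot)\rangle',\qquad\mu_i:=\lambda-\tau_i<m,\qquad k_i:=\omega(m-\mu_i).
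\]
In this section $f\in C^2[0,\infty)$ satisfies $f(0)=0$, $0\leqslant f'\leqslant a$, $r|f''(r)|\leqslant a$ and $e^{f(|X|)}\phi\in L_2$. On $\R^3$ we abbreviate $f(|x|)$ to $f$. All constants are independent of $f$ and $\phi$.

\begin{lemma}\label{channels}
We have $\|e^{f(|X|)}\phi\|\leqslant C\sum_i\|e^fu_i\|+C\|\phi\|$. The constant is uniform for $\lambda$ in a compact set on which $a<\omega(\Sigma'+m-\lambda)$.
\end{lemma}

\begin{proof}
As at the end of Section~\ref{upper}, $F_0=a|X|$ is admissible if all $\varkappa(Z)$ are replaced by $\Sigma'+m$. By \eqref{two}, Lemma~\ref{local} then holds unchanged for cells with $|Z|\geqslant2$.

Let $Z=\{n\}$, and let $P_n$ be the projector onto the span of the $\Phi_i$ in the variables other than $x_n$. On $\fK_Z$ we have $H_{I\setminus Z}+(\Sigma'-\cE_{N-1})P_n\geqslant\Sigma'$. So the proof of Lemma~\ref{local} gives
\[
\|\psi\|\leqslant C\|(H(i\xi)-\lambda)\psi\|+C\|P_n\psi\|.
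\]

Now repeat the proof of Proposition~\ref{apriori} with $F=f(|X|)$ and $\psi=\chi e^{F_Y}\phi$. For these cells write $\chi=\chi_n\chi'$, where $\chi_n=\chi_0((x_n-y_n)/\ell)$. The function $F_Y$ depends only on $x_n$, and $F_Y\leqslant f(|x_n|)+1\leqslant F+1$ on $\supp\chi_n$. Hence
\[
\|P_n\psi\|\leqslant C\|\chi_ne^{f(|x_n|)}P_n\phi\|+C\|P_n(1-\chi')\|\,\|\chi_ne^F\phi\|.
\]
As $P_n$ has finite rank in the variables on which it acts, $\|P_n(1-\chi')\|\to0$ when $L\to\infty$. The functions $\chi_n$ have bounded overlap. After squaring and summing over the cells, the last term is therefore absorbed for large $L$. By antisymmetry, $\|e^{f(|x_n|)}P_n\phi\|^2=\sum_i\|e^fu_i\|^2$.
\end{proof}

\begin{lemma}\label{orbital}
The functions $g_i:=(1-\mu_ih(p)^{-1})u_i$ satisfy $\|(1+|x|)e^fg_i\|\leqslant C\|e^{f(|X|)}\phi\|$.
\end{lemma}

\begin{proof}
Test the eigenvalue equation with $v\otimes\Phi_i$, where $v$ is a Schwartz function. With $\W':=\bigotimes_{n\geqslant2}W(p_n)$ we get
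\[
g_i=-W(p)^*\sum_\z c_\z\big\langle\W'\Phi_i,\,h(p_1)^{-1}|\z|^{-1}\W\phi\big\rangle',
\]
where the sum runs over those $\z$ which contain $x_1$. Write $h(p_1)^{-1}|\z|^{-1}=A_\z(1+|\z|)^{-1}$ with $A_\z:=h(p_1)^{-1}(1+|\z|^{-1})$. By Hardy's inequality, $A_\z$ is $\rho$--analytic for every $\rho<1$. It commutes with $\Xi:=1+|X'|+\max_k|r_k|$.

We have $1+|x_1|\leqslant\Xi\,(1+|\z|)$. Also $\Xi\W'\Phi_i\in L_2$, by Theorem~\ref{main} for $N-1$ particles. Apply Lemma~\ref{Schur} to $W^*$ and $A_\z$ with the weight $f(|x_1|)+\log(1+|x_1|)$, and then to $\W$. This yields
\[
\|(1+|x|)e^fg_i\|\leqslant C\|\Xi\W'\Phi_i\|\,\|e^{f(|x_1|)}\W\phi\|\leqslant C\|e^{f(|X|)}\phi\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{bootstrap}
Let $0\leqslant k_0<b\leqslant a$ and $a(a-b)\leqslant b^2-k_0^2$. Suppose that $b<a(\phi)$, and that for each $i$ either $k_i\leqslant k_0$ or $k_i>a$. Then $\|e^{a|X|}\phi\|\leqslant C\|\phi\|$. If all $k_i\leqslant k_0$, the constant is uniform in $\lambda$ in the sense of Lemma~\ref{channels}.
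\end{lemma}

\begin{proof}
For $t\geqslant1$ take
\begin{equation}\label{ft}
f(r)=br+(a-b)\,t\log(1+r/t).
\end{equation}
Since $b<a(\phi)$, we have $e^{f(|X|)}\phi\in L_2$. We claim that
\begin{equation}\label{gain}
\|(1+|x|)^{1/2}e^fu_i\|\leqslant C\|(1+|x|)e^fg_i\|+C\|\phi\|.
\end{equation}

If $k_i>a$, choose $a'\in(a,k_i)$. By \eqref{Reh}, the symbol $h/(h-\mu_i)$ is bounded and holomorphic for $|\Im\zeta|<a'$. So \eqref{gain} follows from Lemma~\ref{Schur}.

If $k_i\leqslant k_0$, then $0<\mu_i<m$ and $k_i^2=m^2-\mu_i^2$. The function $w:=h(p)^{-2}u_i$ satisfies
\[
(k_i^2-\Delta)w=\tilde g:=(1+\mu_ih(p)^{-1})g_i,\qquad u_i=\tilde g+\mu_i^2w.
\]
By Lemma~\ref{Schur}, $\|(1+|x|)e^f\tilde g\|\leqslant C\|(1+|x|)e^fg_i\|$. The same lemma shows that $e^{b'|x|}w$ and $e^{b'|x|}\Delta w$ are in $L_2$ for $b<b'<a(\phi)$. Since $\|w\|_{H^1}\leqslant C\|\phi\|$, Lemma~\ref{Carleman} gives \eqref{gain}.

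Combining \eqref{gain} with Lemmata~\ref{orbital} and \ref{channels}, we obtain
\[
\sum_i\|(1+|x|)^{1/2}e^fu_i\|\leqslant C\sum_i\|e^fu_i\|+C\|\phi\|.
\]
Outside a large ball, independent of $t$, the first term on the right is absorbed by the left--hand side. Inside the ball $f$ is bounded uniformly in $t$. Thus $\|e^fu_i\|\leqslant C\|\phi\|$, and by Lemma~\ref{channels} also $\|e^{f(|X|)}\phi\|\leqslant C\|\phi\|$. Let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}(a)]
Suppose that $a(\phi)<\omega(\Sigma+m-\lambda)$, and choose $\Sigma'$ with $a(\phi)<\omega(\Sigma'+m-\lambda)$. By Theorem~\ref{main}, $a(\phi)>0$. If $a(\phi)$ differs from all $k_i$, the hypotheses of Lemma~\ref{bootstrap} hold for some $b<a(\phi)<a$ close enough to $a(\phi)$. Its conclusion contradicts the definition of $a(\phi)$. Hence $a(\phi)=k_i$ for some $i$.

Clearly $a_1(\phi)\geqslant a(\phi)$. If the inequality were strict, we could take $a$ with $a(\phi)<a<\min\{a_1(\phi),\omega(\Sigma'+m-\lambda)\}$. Then $e^{a|x|}u_i\in L_2$ for all $i$. Lemma~\ref{channels} with $f(r)=ar/(1+r/t)$ and $t\to\infty$ would give $e^{a|X|}\phi\in L_2$, a contradiction.
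\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}(b)]
Choose $\Sigma'\in(\cE_{N-1},\Sigma)$ so that $\cH_{N-1}$ has no spectrum in $(\cE_{N-1},\Sigma')$. Put $a=b=\frac12\omega(\Sigma'-\cE_{N-1})$ and $k_0=a/2$. For $\lambda$ close to $\varkappa$, all $k_i$ equal $a_*(\lambda)\leqslant k_0$.

Suppose that the assertion fails for normalized eigenfunctions $\phi_l$ with distinct eigenvalues $\lambda_l\uparrow\varkappa$. By part (a), $a(\phi_l)\geqslant\omega(\Sigma'+m-\lambda_l)\geqslant2a$. Lemma~\ref{bootstrap} gives $\|e^{a|X|}\phi_l\|\leqslant C$ uniformly in $l$. By subcriticality, the $\phi_l$ are also bounded in $H^{1/2}$. By Rellich's theorem they have a subsequence converging in $L_2$. This is impossible for an orthonormal sequence.
\end{proof}

\section{Proof of Theorem~\ref{signs}}\label{signs proof}

Here we use only Sections~\ref{properties} and \ref{weighted}. Put $a_0=\frac14\min_nm_n$. Choose a smooth $g$ with $0\leqslant g'\leqslant1$ such that $g(r)=r$ for $r\leqslant1$ and $g$ is constant for $r\geqslant2$. For $k\in\mathbb N$ let $f_k:=kg(\langle X\rangle/k)$. Then $|\nabla f_k|\leqslant1$, and the higher derivatives are bounded uniformly in $k$. Since $e^{sf_k}\in C_0^\infty+\C$, the formula
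\[
A_k(s):=[H,e^{sf_k}]e^{-sf_k},\qquad s\in\C,
\]
defines an entire family of bounded operators.

Let $|s|\leqslant a_0$. For cubes $Q,Q'$ choose a cutoff $\eta$ which equals $1$ near $Q\cup Q'$, is supported within distance $1$ of this set, and has derivatives bounded uniformly in the cubes. The function $\theta=\eta e^{s(f_k-f_k(Y'))}$ satisfies $|\theta|_*\leqslant Ce^{a_0|Y-Y'|}$. By \eqref{locality}, and \eqref{blocks} with $\rho=1/2$,
\[
\|1_QA_k(s)1_{Q'}\|\leqslant C\|1_Q[H,\theta]1_{Q'}\|\leqslant Ce^{-a_0|Y-Y'|}.
\]
Schur's test gives $\|A_k(s)\|\leqslant C$ uniformly in $k$.

We have $A_k(0)=0$, and $A_k(a)^*=A_k(-a)$ for real $a$. The Schwarz lemma, applied to the even part of $A_k$, yields $\|\Re A_k(a)\|\leqslant C_1a^2$ for $0\leqslant a\leqslant a_0$. The functions $\psi_k=e^{af_k}\phi\in\fH^{T,E}$ satisfy $(H-\lambda)\psi_k=A_k(a)\psi_k$. Therefore
\[
\langle\psi_k,(H-\lambda)\psi_k\rangle\leqslant C_1a^2\|\psi_k\|^2.
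\]
If $e^{a|X|}\phi\notin L_2$, then $\|\psi_k\|\to\infty$ and $\psi_k/\|\psi_k\|$ tends weakly to zero. The lower limit of the energies of these unit vectors is then at least the bottom of the essential spectrum, so $\delta\leqslant C_1a^2$. The theorem follows with $c=(2C_1)^{-1/2}$. \qed

\appendix
\section{A Carleman estimate}

The following estimate is of a standard type; compare \cite{FH}. We include the proof because we need uniformity in the parameters.

\begin{lemma}\label{Carleman}
Let $0\leqslant k\leqslant k_0<b\leqslant a$ and $a(a-b)\leqslant b^2-k_0^2$, and let $f$ be given by \eqref{ft} with $t\geqslant1$. Suppose that $w\in H^2(\R^3)$, and that $e^{b'|x|}w$ and $e^{b'|x|}\Delta w$ belong to $L_2$ for some $b'>b$. Then
\[
\|(1+|x|)^{1/2}e^fw\|\leqslant C\|(1+|x|)e^f(k^2-\Delta)w\|+C\|w\|_{H^1},
\]
with $C$ independent of $k$, $t$ and $w$.
\end{lemma}

\begin{proof}
Put $r=|x|$ and $\varphi=f+\log(1+r)$. Uniformly in $t$, for $r\geqslant1$ we have
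\[
b\leqslant\varphi'\leqslant a+\frac1r,\qquad0\geqslant r\varphi''\geqslant-\frac{a-b}4-\frac1r,\qquad\varphi^{(j)}=O(r^{1-j}).
\]
Write $e^\varphi(k^2-\Delta)e^{-\varphi}=S+A$, where $S=-\Delta+k^2-\varphi'^2$ is symmetric and $A=2\varphi'\partial_r+\Delta\varphi$ is antisymmetric. For $v\in H^2$ supported in $r\geqslant R\geqslant1$,
\begin{align*}
\|(S+A)v\|^2&=\|Sv\|^2+\|Av\|^2\\
&\quad+\int\Big(\frac{4\varphi'}r|\nabla v|^2+4\Big(\varphi''-\frac{\varphi'}r\Big)|\partial_rv|^2+(4\varphi''\varphi'^2-\Delta^2\varphi)|v|^2\Big)dx.
\end{align*}
Integration by parts and the Schwarz inequality give
\[
\int\frac{4\varphi'}r|\nabla v|^2dx\geqslant\int\frac{4\varphi'}r(\varphi'^2-k^2)|v|^2dx-\|Sv\|^2-C\|v/r\|^2.
\]
Since $|\partial_rv|^2\leqslant C(|Av|^2+r^{-2}|v|^2)$, the term with $\partial_rv$ is at least $-CR^{-1}\|Av\|^2-C\|v/r\|^2$. For large $R$ we therefore have
\[
\|(S+A)v\|^2\geqslant\int\Big(\frac{4\varphi'}r\big(\varphi'^2-k^2+r\varphi'\varphi''\big)-\frac C{r^2}\Big)|v|^2dx\geqslant b(b^2-k_0^2)\|r^{-1/2}v\|^2.
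\]
In the last step we used $\varphi'^2-k^2+r\varphi'\varphi''\geqslant\frac34(b^2-k_0^2)-C/r$.

Apply this to $v=e^\varphi\eta w$, where $\eta$ is smooth, vanishes for $r\leqslant R$ and equals $1$ for $r\geqslant2R$. The hypotheses on $w$ ensure that $v\in H^2$. The contributions of the ball $r\leqslant2R$ and of $[\Delta,\eta]w$ are bounded by $C\|w\|_{H^1}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second--order elliptic equations}, Princeton University Press, 1982.
\bibitem{BM} V. Bach and O. Matte, Exponential decay of eigenfunctions of the Bethe--Salpeter operator, \emph{Lett. Math. Phys.} \textbf{55} (2001), 53--62.
\bibitem{BE} A. A. Balinsky and W. D. Evans, Stability of one--electron molecules in the Brown--Ravenhall model, \emph{Commun. Math. Phys.} \textbf{202} (1999), 481--500.
\bibitem{BHHV} J.-M. Barbaroux, M. Hartig, D. Hundertmark and S. Vugalter, Van der Waals--London interaction of atoms with pseudo--relativistic kinetic energy, arXiv:1902.09222.
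\bibitem{BR} G. E. Brown and D. G. Ravenhall, On the interaction of two electrons, \emph{Proc. Roy. Soc. London A} \textbf{208} (1951), 552--559.
\bibitem{CMS} R. Carmona, W. C. Masters and B. Simon, Relativistic Schr\"odinger operators: asymptotic behavior of the eigenfunctions, \emph{J. Funct. Anal.} \textbf{91} (1990), 117--142.
\bibitem{CS} L. Chen and H. Siedentop, Positivity of $|p|^a|q|^b+|q|^b|p|^a$, arXiv:1301.1524.
\bibitem{CT} J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Commun. Math. Phys.} \textbf{34} (1973), 251--270.
\bibitem{EPS} W. D. Evans, P. Perry and H. Siedentop, The spectrum of relativistic one--electron atoms according to Bethe and Salpeter, \emph{Commun. Math. Phys.} \textbf{178} (1996), 733--746.
\bibitem{FH} R. Froese and I. Herbst, Exponential bounds and absence of positive eigenvalues for $N$--body Schr\"odinger operators, \emph{Commun. Math. Phys.} \textbf{87} (1982), 429--447.
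\bibitem{Go} Y. Goto, Exponential lower bounds for the spherically averaged density of atoms, arXiv:2611.17969.
\bibitem{Li} E. H. Lieb, Bound on the maximum negative ionization of atoms and molecules, \emph{Phys. Rev. A} \textbf{29} (1984), 3018--3028.
\bibitem{MS1} O. Matte and E. Stockmeyer, On the eigenfunctions of no--pair operators in classical magnetic fields, arXiv:0810.4897.
\bibitem{MS2} O. Matte and E. Stockmeyer, Spectral theory of no--pair Hamiltonians, arXiv:0803.1652.
\bibitem{M08} S. Morozov, Essential spectrum of multiparticle Brown--Ravenhall operators in external field, \emph{Doc. Math.} \textbf{13} (2008), 51--79; arXiv:0802.0453.
\bibitem{M09} S. Morozov, Exponential decay of eigenfunctions of Brown--Ravenhall operators, arXiv:0903.5276.
\bibitem{MV} S. Morozov and S. Vugalter, Stability of atoms in the Brown--Ravenhall model, \emph{Ann. Henri Poincar\'e} \textbf{7} (2006), 661--687; arXiv:math-ph/0511033.
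\bibitem{OC} A. J. O'Connor, Exponential decay of bound state wave functions, \emph{Commun. Math. Phys.} \textbf{32} (1973), 319--340.
\end{thebibliography}

\end{document}
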